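\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SM}{\mathrm{SM}_{n,k}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\AND}{\mathrm{AND}}

\title{Quantum Queries to Strings: Matching, Periods, and Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Grover search} locates a given symbol in a string of length $n$ with $O(\sqrt n)$ quantum queries. We ask how much more it costs to locate a whole substring, for two basic problems.
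\begin{itemize}
\item {\bf String matching.}
A pattern of any length can be found in a text of length $n$ with $O(\sqrt n)$ queries, even when the pattern must be queried too. This is optimal, and it closes a polylogarithmic gap that goes back to Ramesh and Vinay (2000). Tight bounds for period finding and cyclic equivalence follow.

\item {\bf Minimal rotation.}
The lexicographically least rotation of a string can be found with $O(\sqrt{n\log n})$ queries. The previous bound was $\sqrt n\cdot 2^{O(\sqrt{\log n})}$.
\end{itemize}
\end{abstract}

{\small\tableofcontents}
\newpage

\section{Introduction}

Searching is the standard example of a task that quantum computers speed up. Often, however, the object we are looking for is spread over many cells of the input, and its possible locations overlap. The simplest such task is \emph{string matching}. The input is a text $x\in\Sigma^n$ and a pattern $y\in\Sigma^k$, where $1\le k\le n$ and $\Sigma$ is a finite alphabet with at least two symbols. We index strings from $0$, write $x[i,j)$ for the substring in positions $i,\ldots,j-1$, and set
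\[
\SM(x,y):=1\qquad\text{iff}\qquad x[c,c+k)=y\ \text{ for some \emph{shift} } c\in\{0,\ldots,n-k\}.
\]
Such a shift is an \emph{occurrence} of $y$. Nesting two Grover searches~\cite{Gro96} solves the problem with $O(\sqrt{nk})$ queries. Ramesh and Vinay~\cite{RV03} came within polylogarithmic factors of $\sqrt n$, and their algorithm is now a standard subroutine in quantum string processing. Section~\ref{sec:related} surveys this line of work.

Golovnev, G\"o\"os, Reichman, and Shinkar~\cite{GGRS19} studied $\SM$ in classical communication, circuits, and learning. We carry the idea behind their communication protocol over to the quantum query model, and use it to answer two questions.
\begin{enumerate}
\item \emph{String matching:} Is finding a pattern asymptotically harder than finding a single symbol?
\item \emph{Minimal rotation:} Suppose no pattern is given, and we want the shift at which a cyclic string is lexicographically least. Do $\sqrt n\cdot\mathrm{polylog}(n)$ queries still suffice?
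\end{enumerate}

\subsection{Results: String Matching}

A query returns one symbol of $x$ or of $y$, and algorithms may err with probability $1/3$. The best earlier bound known to us is
\[
O\Bigl(\sqrt{n\log k}+\sqrt{k\log^3k\,\log\log k}\Bigr),
\]
obtained by Wang and Ying~\cite{WY24} as a refinement of~\cite{RV03}. We remove all the logarithmic factors.

\begin{restatable}[String matching]{theorem}{matching}\label{thm:matching}
For all $1\le k\le n$:
\begin{itemize}
\item {\bf Upper bound:} With $O(\sqrt n)$ quantum queries one can find the first occurrence of $y$ in $x$, or report that there is none. The constant does not depend on $k$ or $\Sigma$.
\item {\bf Lower bound:} Computing $\SM$ takes $\Omega(\sqrt n)$ quantum queries.
\end{itemize}
\end{restatable}

The lower bound is folklore; the upper bound is our main result. It also settles some neighboring questions.

\begin{restatable}{corollary}{consequences}\label{cor:more}
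Each of the following is $\Theta(\sqrt n)$:
\begin{enumerate}
\item the quantum query complexity of deciding whether a string of length $n\ge2$ has a period of at most $n/2$, and of finding the least one;
\item the quantum query complexity of deciding whether two strings of length $n$ are rotations of each other;
\item the approximate degree of $\SM$ over the binary alphabet, for every $k$.
\end{enumerate}
\end{restatable}

\begin{remark}
All bounds in this paper count queries. We combine subroutines through the adversary bound, and make no claim about the number of other gates.
\end{remark}

\paragraph{Techniques.}
The protocol of~\cite{GGRS19} cuts the shifts into windows and leaves \emph{one candidate per window}, which is then checked by a single equality test. The candidate is singled out by a prefix of the pattern with no short period. If the prefix has a short period, it is first extended to the place where the period breaks.

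In the query model, an equality test of length $\ell$ costs $\sqrt\ell$, and searching among $n/\ell$ candidates multiplies this by $\sqrt{n/\ell}$. So we can double the window length for $O(\sqrt n)$ queries, but this must be done $\log k$ times. To make the costs summable, we replace the prefix by a \emph{sieve} (Section~\ref{sec:sieves}). This is a set of far fewer than $\ell$ pattern positions that still leaves only one candidate in every window of length $\ell$. Periodic blocks of the pattern can obstruct sieves. We deal with them by using a broken period just once, at the largest obstructed scale.

Building a sieve is itself a collection of string matching problems. These live in a short prefix of the pattern, and together they use only half of our query budget. An induction on $k$ therefore goes through with a fixed constant.

\subsection{Results: Minimal Rotation}

Let $\Sigma$ be totally ordered. The \emph{minimal rotation} problem asks, for $s\in\Sigma^n$, for the first $c$ that minimizes $s[c,n)\,s[0,c)$ lexicographically. Wang and Ying~\cite{WY24} proved the bounds $O(n^{3/4})$ and $\Omega(\sqrt n)$. Akmal and Jin~\cite{AJ22} obtained $n^{1/2+o(1)}$, leaving open whether the overhead can be made polylogarithmic. Wang~\cite{Wan22} reduced the overhead to $2^{O(\sqrt{\log n})}$. Polylogarithmic overhead was known for \emph{verifying} a proposed answer~\cite{CKK22,Wan22}.

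\begin{restatable}[Minimal rotation]{theorem}{rotation}\label{thm:rotation}
The minimal rotation of a string of length $n\ge2$ can be found with $O(\sqrt{n\log n})$ quantum queries. The same holds for its least nonempty suffix and its greatest suffix.
\end{restatable}

\paragraph{Techniques.}
Periodicity now leaves two candidates per window. With Theorem~\ref{thm:matching}, this gives a fast test of whether any shift beats a given one. We pass from testing to finding with Chan's randomized optimization technique~\cite{Cha99}.

\section{More related work}\label{sec:related}

\paragraph{Classical string matching.}
Treating periodic and nonperiodic patterns separately is an old idea that predates~\cite{GGRS19}. Vishkin~\cite{Vis85} introduced \emph{witnesses}: a mismatch between the pattern and a shifted copy of itself shows that two candidates cannot both be occurrences. His \emph{deterministic samples}~\cite{Vis91} underlie the quantum algorithms of~\cite{RV03,WY24}. Such a sample has logarithmic size and is built in logarithmically many rounds, and both facts show up in the query bounds. Our sieves combine witnesses with a difference cover, a tool familiar from suffix sorting~\cite{BK03}.

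\paragraph{Quantum string algorithms.}
Exact matching is used inside algorithms for longest common substring~\cite{AJ22,JN23} and approximate matching~\cite{JN23,KNW25}. These works do not aim at constant-factor optimality. Montanaro~\cite{Mon17} beats $\sqrt n$ for long patterns in random texts, whereas we consider the worst case.

\paragraph{Search with unequal costs.}
Lemma~\ref{lem:staged} is a form of Ambainis's variable-time search~\cite{Amb10}. We assume that the number of items reaching each step is bounded in advance, and we need a statement with no logarithmic loss. Its proof weights the steps as in learning graphs~\cite{Bel12}, and follows two computations to the point where they diverge, as in~\cite{BT20}. We include it for completeness.

\section{Quantum Tools}

Let $Q(f)$ denote the bounded-error quantum query complexity of $f\colon D\to E$, where $D\subseteq\Sigma^N$. Majority voting reduces the error to $\delta$ at the price of a factor $O(\log(1/\delta))$. By a \emph{search} over $m$ items we mean finding the first (or last) item that satisfies a condition checkable with $O(1)$ queries. This costs $O(\sqrt m)$ queries~\cite{Gro96,DH96}. In particular, two strings of length $m$ can be compared with $O(\sqrt m)$ queries.

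We write $[\![\,\cdot\,]\!]$ for the indicator of a statement. Let $\Adv(f)$ be the least $t$ for which there are vectors $u_{z,i},v_{z,i}$ such that, for all $z,z'\in D$,
\begin{equation}\label{eq:adv}
\sum_{i:\,z_i\ne z'_i}\langle u_{z,i},v_{z',i}\rangle=[\![f(z)\ne f(z')]\!],
\qquad \sum_i\|u_{z,i}\|^2\le t,\qquad \sum_i\|v_{z,i}\|^2\le t.
\end{equation}

\begin{theorem}[\cite{LMR11}]\label{thm:adv}
$Q(f)=\Theta(\Adv(f))$, with constants independent of $N$, $\Sigma$, $D$ and $E$.
\end{theorem}

The following consequence is standard~\cite{LMR11}.

\begin{lemma}[Composition]\label{lem:comp}
Let $g_1,\ldots,g_m$ be functions of the same input with $Q(g_a)\le t$ for all $a$. Then $Q(f(g_1,\ldots,g_m))=O(Q(f)\cdot t)$.
\end{lemma}
\begin{proof}
Take optimal solutions of \eqref{eq:adv} for $f$ and each $g_a$, and let $g=(g_1,\ldots,g_m)$. The vectors $\bigoplus_a u^f_{g(z),a}\otimes u^{g_a}_{z,i}$ and $\bigoplus_a v^f_{g(z),a}\otimes v^{g_a}_{z,i}$ solve \eqref{eq:adv} for the composed function, with value at most $\Adv(f)\max_a\Adv(g_a)$.
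\end{proof}

A \emph{staged search} examines a finite set of items in a fixed sequence of steps. At step $j$, an item evaluates some function of the input. The list of values it has obtained so far is its \emph{history}. The item and its history determine which function is evaluated next, and whether the item is dropped. An item that is never dropped \emph{survives}.

\begin{lemma}[Staged search]\label{lem:staged}
Suppose every function evaluated at step $j$ has quantum query complexity at most $t_j$. Suppose also that on every input in $D$, at most $N_j$ items reach step $j$, where $N_j\ge1$, and at most one item survives. Let $f$ return the survivor together with its history, or $\bot$ if there is none. Then, with an absolute constant,
\[
Q(f)=O\Bigl(\sum_j t_j\sqrt{N_j}\Bigr).
\]
\end{lemma}
\begin{proof}
For each item $a$, step $j$ and history $\eta$ preceding that step, fix a solution $u^{a,j,\eta},v^{a,j,\eta}$ of \eqref{eq:adv}, of value $O(t_j)$, for the function evaluated there. Define $U_{z,i}$ and $V_{z,i}$ as direct sums with one component for each triple $(a,j,\eta)$:
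\begin{itemize}
\item The component of $U_{z,i}$ is $N_j^{1/4}u^{a,j,\eta}_{z,i}$ if $a$ survives on $z$ and reaches step $j$ with history $\eta$.
\item The component of $V_{z,i}$ is $N_j^{-1/4}v^{a,j,\eta}_{z,i}$ if $a$ reaches step $j$ on $z$ with history $\eta$.
\end{itemize}
All other components are zero. For each $j$, at most one triple contributes to $U_z$ and at most $N_j$ triples contribute to $V_z$. Hence both $\sum_i\|U_{z,i}\|^2$ and $\sum_i\|V_{z,i}\|^2$ are $O(\sum_jt_j\sqrt{N_j})$.

Put $G(z,z'):=\sum_{i:\,z_i\neq z'_i}\langle U_{z,i},V_{z',i}\rangle$. If $f(z)=\bot$, then $G(z,z')=0$. Otherwise let $a$ be the survivor on $z$. Then $G(z,z')$ counts the steps that $a$ enters with the same history on $z$ and $z'$, and leaves with different histories. There is no such step if $f(z)=f(z')$, and exactly one otherwise. It follows that
\[
[\![f(z)\ne f(z')]\!]=G(z,z')+[\![f(z)=\bot]\!]\cdot G(z',z).
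\]
So $u_{z,i}:=U_{z,i}\oplus[\![f(z)=\bot]\!]V_{z,i}$ and $v_{z,i}:=V_{z,i}\oplus U_{z,i}$ solve \eqref{eq:adv} for $f$. Now apply Theorem~\ref{thm:adv}.
\end{proof}

With a single item, the lemma says that an adaptive sequence of evaluations costs $O(\sum_jt_j)$, with no overhead for error reduction.

\section{String Matching}

This section is devoted to Theorem~\ref{thm:matching} and its corollary.
\matching*

The hard case is that of a long pattern. Let $q(k)$ be the quantum query complexity of finding the first occurrence of a pattern of length $k$ among at most $k$ consecutive shifts, maximized over the number of shifts and the alphabet. The relevant text has length less than $2k$, so $q(k)\le3k$. Our goal is to show that $q(k)=O(\sqrt k)$.

\subsection{Periods and where they break}

An integer $p\ge1$ is a \emph{period} of a string $s$ if $s[i]=s[i+p]$ whenever both positions exist. We call $s$ \emph{periodic} if it has a period of at most $|s|/2$. The distance between two occurrences of $s$ is a period of $s$. Hence the occurrences of a nonperiodic string $s$ are more than $|s|/2$ apart. Also, if two intervals of a string have period $p$ and share at least $p$ positions, then their union has period $p$.

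\begin{lemma}[\cite{LS62,FW65}]\label{lem:fw}
If $p$ and $p'$ are periods of $s$ and $p+p'\le|s|$, then so is $\gcd(p,p')$.
\end{lemma}

\begin{lemma}\label{lem:test}
With $O(q(\lfloor b/2\rfloor)+\sqrt b)$ queries one can decide whether a string $s$ of length $b\ge2$ is periodic and, if so, find its least period.
\end{lemma}
\begin{proof}
Let $r=\lfloor b/2\rfloor$. Find the first occurrence $d\in\{1,\ldots,r\}$ of $s[0,r)$ in $s$, and test with one search whether $d$ is a period of $s$. Answer ``nonperiodic'' if either step fails.

Suppose $s$ has least period $p\le r$. Then $d$ exists and $d\le p$. The prefix $s[0,d+r)$ has periods $d$ and $p$, so it has period $g=\gcd(d,p)$ by Lemma~\ref{lem:fw}. This prefix contains $s[0,p)$ and $g$ divides $p$, so $g$ is a period of $s$. Therefore $g=p=d$.
\end{proof}

A \emph{window} is a set of consecutive shifts. The next lemma is our version of the broken-period step of~\cite{GGRS19}.

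\begin{lemma}[A broken period]\label{lem:break}
Suppose we know a substring of $y$ of even length $b$, together with a period $p\le b/2$ of that substring. With $O(\sqrt k)$ queries to $y$, we can either learn that $p$ is a period of $y$, or obtain a rule of the following kind. For every window of at most $b/2$ shifts, the rule names at most one candidate in the window, using one search over the window. No other shift in the window is an occurrence.
\end{lemma}
\begin{proof}
With two searches, extend the substring to the maximal interval $y[\alpha,\beta)$ of period $p$. Note that $\beta-\alpha\ge b$. If the interval is all of $y$, we are done.

Suppose $\beta<k$, so that $y[\beta]\ne y[\beta-p]$. The candidate is the \emph{first} shift $c$ in the window with
\[
x[c+\beta]\ne x[c+\beta-p].
\]
Every occurrence $c$ satisfies this condition. For an earlier shift $c-\delta$ in the window we have $1\le\delta<b/2$, and the symbols being compared are $y[\beta-\delta]$ and $y[\beta-\delta-p]$. Both lie in $y[\alpha,\beta)$, so they are equal. Thus $c$ is the candidate.

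Otherwise $\alpha>0$, and $y[\alpha-1]\neq y[\alpha-1+p]$. Symmetrically, the candidate is the \emph{last} shift $c$ in the window with $x[c+\alpha-1]\ne x[c+\alpha-1+p]$.
\end{proof}

\begin{lemma}[An unbroken period]\label{lem:unbroken}
Suppose we know a period $p\le k/2$ of $y$. Then the first occurrence among at most $k$ consecutive shifts can be found with $O(q(p)+\sqrt k)$ queries.
\end{lemma}
\begin{proof}
Split the shifts into two windows of size at most $\lceil k/2\rceil$, and consider one of them, $\{c_0,\ldots,c_1\}$. For every $c$ in it, the interval $[c,c+k)$ contains $[c_1,c_1+p)$. With two searches, extend $x[c_1,c_1+p)$ to the maximal interval $x[\alpha,\beta)$ of period $p$. Every occurrence in the window lies in
\[
I:=\{c_0,\ldots,c_1\}\cap\{\alpha,\ldots,\beta-k\}.
\]
A shift $c\in I$ is an occurrence of $y$ iff it is an occurrence of $y[0,p)$. Within $I$, this depends only on $c\bmod p$. So it suffices to look for $y[0,p)$ among the first $p$ shifts of $I$.
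\end{proof}

\subsection{Sieves}\label{sec:sieves}

\begin{definition}
Let $S\subseteq\{0,\ldots,k-1\}$. A shift $c$ \emph{passes} $S$ if $x[c+i]=y[i]$ for all $i\in S$. The set $S$ is an \emph{$L$-sieve} for $y$ if, in every text, any two distinct shifts that pass $S$ are more than $L$ apart.
\end{definition}

Occurrences pass every set, and testing one shift against a known set $S$ costs $O(\sqrt{|S|})$ queries. We want sieves with $|S|\ll L$.

\begin{lemma}\label{lem:sieve}
Let $b$ be even, $h\ge1$, $L=h^2b$, and $L+b\le\ell\le k$. Suppose that
\begin{enumerate}
\item the blocks $B_t:=y[thb,\,thb+b)$, for $t=1,\ldots,h$, are nonperiodic; and
\item the prefix $y[0,\ell)$ has no period of at most $L$.
\end{enumerate}
Then $y$ has an $L$-sieve of size at most $L\cdot(3/h+4/b)$. It can be built from $2h^2$ first-occurrence problems, each of cost at most $q(b)$, and at most $2h^2$ searches, each over at most $\ell$ items.
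\end{lemma}
\begin{proof}
Start with the set $S$ consisting of the positions of $y[0,(h+1)b)$ and of $B_1,\ldots,B_h$. So far $|S|\le3hb$.

Every distance $d\in\{1,\ldots,L\}$ can be written uniquely as $d=thb-a$, with $1\le t\le h$ and $0\le a<hb$. Call $d$ \emph{dangerous} if $y[a,a+b)=B_t$. If both $c$ and $c+d$ pass $S$, then
\[
B_t=x[c+thb,\,c+thb+b)=x[(c+d)+a,\,(c+d)+a+b)=y[a,a+b),
\]
so $d$ is dangerous.

For each $t$, cut the range of $a$ into $2h$ windows of size $b/2$. Since $B_t$ is nonperiodic, each window holds at most one occurrence of $B_t$ in $y$. Hence there are at most $2h^2$ dangerous distances, and $2h^2$ first-occurrence problems list them all.

For each dangerous $d$, search for the first $i<\ell-d$ with $y[i]\ne y[i+d]$. It exists by the second assumption. Add $i$ and $i+d$ to $S$. Now $c$ and $c+d$ cannot both pass, as that would give $y[i+d]=x[c+d+i]=y[i]$. The final set has size at most $3hb+4h^2=L\cdot(3/h+4/b)$.
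\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:main}
$q(k)=O(\sqrt k)$.
\end{lemma}
\begin{proof}
We prove $q(k)\le F\sqrt k$ by induction on $k$. The argument uses two constants, $A\ge4$ and $F\ge768\sqrt A$, which we choose at the end. The $O$-notation hides no dependence on either of them.

If $k<256^2A$, then $q(k)\le3k\le F\sqrt k$. Otherwise, let $M=256^\mu$ be the largest power of $256$ with $M\le k/A$. Then $\mu\ge2$. For $0\le j\le\mu$ put
\[
b_j:=256^j,\qquad H_j:=2^{\mu-j}.
\]
The \emph{blocks of scale $j$} are the strings $y[tb_j,(t+1)b_j)$ for $0\le t\le H_j^2$. They fit inside $y$, since $(H_j^2+1)b_j\le2M\le k$.

\paragraph{Preprocessing the pattern.}
Apply Lemma~\ref{lem:test} to all blocks of scales $1,\ldots,\mu$. Let $\sigma$ be the largest scale that has a periodic block, or $\sigma=0$ if there is none. For $\sigma<j<\mu$ define
\[
h_j:=2^{\min(j-\sigma,\ \mu-j)},\qquad L_j:=h_j^2b_j.
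\]
Thus $h_j$ grows geometrically as we move away from either end of the range. We have $h_j\le H_j$ and $2L_j\le M$.

For each such $j$, build an $L_j$-sieve $S_j$ by Lemma~\ref{lem:sieve}. We take $b=b_j$ and $h=h_j$, and let $\ell$ be the least power of $256$ that is at least $2L_j$. The first assumption holds because the $B_t$ are blocks of scale $j>\sigma$. For the second, note that $b_j<\ell\le M$. So $y[0,\ell)$ is a block of some scale above $\sigma$, and it has no period of at most $\ell/2$. Note also that $\ell<512L_j$.

At scale $j$ we have made $O(H_j^2)$ periodicity tests and first-occurrence calls. By induction, each costs $O(F\sqrt{b_j})$. We have also made $O(H_j^2)$ searches, each of cost $O(H_j\sqrt{b_j})$. By inserting idle steps, we can make this schedule of costs independent of the input. Lemma~\ref{lem:staged}, with a single item, then bounds the total by
\begin{equation}\label{eq:pre}
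O\Bigl(F\sum_{j=1}^{\mu}H_j^3\sqrt{b_j}\Bigr)
=O\Bigl(F\sqrt M\sum_{j=1}^\mu(8/16)^{\mu-j}\Bigr)=O(F\sqrt M).
\end{equation}

\paragraph{The first candidates.}
Suppose $\sigma\ge1$. Apply Lemma~\ref{lem:break} to the first periodic block of scale $\sigma$ and its least period $p\le M/2$. If $p$ is a period of $y$, then Lemma~\ref{lem:unbroken} finishes the job with $O(F\sqrt M+\sqrt k)$ queries. Otherwise we have a rule that names at most one candidate in any window of $L_\sigma:=b_\sigma/2$ shifts, at cost $O(\sqrt{L_\sigma})$.

If $\sigma=0$, set $L_\sigma:=1$. Each window then has one shift, which is its candidate.

\paragraph{Searching the text.}
Cut the shifts into $O(A)$ ranges of at most $R:=b_{\mu-1}/2$ consecutive shifts. In each range we run a staged search. Its domain is the set of inputs on which the preceding computations have the outcomes we obtained. Its items are the windows formed by cutting the range into pieces of $L_\sigma$ shifts (the last piece may be shorter). The steps are numbered from $\sigma$:
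\begin{itemize}
\item \emph{Step $\sigma$:} Compute the candidate of the window. Drop the window if it has none.
\item \emph{Step $j$, for $\sigma<j<\mu$:} Drop the window unless its candidate passes $S_j$.
\item \emph{Last step:} Drop the window unless its candidate is an occurrence of $y$.
\end{itemize}
The candidates of the surviving windows are exactly the occurrences in the range.

Each $L_j$ divides $M$, so $\lceil R/L_j\rceil\le M/L_j$. There are therefore at most $M/L_\sigma$ items. Distinct windows have distinct candidates, so by the sieve property at most $M/L_{j-1}$ items reach step $j$, for $\sigma<j<\mu$. At most one item reaches the last step. Indeed, if $\sigma\le\mu-2$ this follows from $L_{\mu-1}\ge R$, and otherwise $L_\sigma\ge R$ and there is only one window. By Lemma~\ref{lem:staged}, one range costs
\begin{equation}\label{eq:search}
O\Bigl(\sqrt M+\sqrt M\sum_{\sigma<j<\mu}\sqrt{|S_j|/L_{j-1}}+\sqrt k\Bigr).
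\end{equation}

We have $L_j\le2048\,L_{j-1}$ for all $\sigma<j<\mu$. For $j=\sigma+1$ this holds because $h_j\le2$ and $L_\sigma\ge b_\sigma/2$. For larger $j$ it holds because $h_j\le2h_{j-1}$. The size bound of Lemma~\ref{lem:sieve} now gives
\[
\sum_{\sigma<j<\mu}\sqrt{|S_j|/L_{j-1}}
=O\Bigl(\sum_{\sigma<j<\mu}\bigl(h_j^{-1/2}+b_j^{-1/2}\bigr)\Bigr)=O(1),
\]
since each power of two appears at most twice among the $h_j$. So \eqref{eq:search} is $O(\sqrt k)$. This part of the algorithm makes no recursive calls, and its cost does not involve $F$.

\paragraph{Closing the induction.}
Run each range with error a small multiple of $1/A$, and each of the constantly many other parts with small constant error. Output the first occurrence found. Together with \eqref{eq:pre}, this shows that for an absolute constant $C\ge1$,
\[
q(k)\le CF\sqrt M+CA\log A\cdot\sqrt k\le\Bigl(\frac{CF}{\sqrt A}+CA\log A\Bigr)\sqrt k.
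\]
Choose $A:=4C^2$ and then $F:=\max(768\sqrt A,\,2CA\log A)$. The right-hand side is at most $F\sqrt k$.
\end{proof}

For general $n$, cut the shifts into $O(n/k)$ windows of size at most $k$. Each window costs $O(\sqrt k)$ by Lemma~\ref{lem:main}. By Lemma~\ref{lem:comp}, we find the first window containing an occurrence with $O(\sqrt{n/k}\cdot\sqrt k)$ queries. One more call returns the occurrence. This proves the upper bound of Theorem~\ref{thm:matching}.

\subsection{Lower bound and consequences}

We use the same layout as the disjointness reduction in~\cite{GGRS19}. Let $r=\lfloor(n+1)/(k+1)\rfloor$, so that $rk\ge n/4$. Given $z_1,\ldots,z_r\in\{0,1\}^k$, set $y:=1^k$ and $x:=z_10z_20\cdots0z_r$, padded with zeros to length $n$. Then $\SM(x,y)=(\OR_r\circ\AND_k)(z_1,\ldots,z_r)$. This function needs $\Omega(\sqrt{rk})$ quantum queries~\cite{Amb02}, which completes the proof of Theorem~\ref{thm:matching}.

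\consequences*
\begin{proof}
The first upper bound follows from Lemmas~\ref{lem:test} and~\ref{lem:main}. For the second, $s'$ is a rotation of $s$ iff $s'$ occurs in $ss$. A string with exactly one $1$ is neither periodic nor a rotation of $0^n$. Hence both problems are at least as hard as detecting a single marked item among $n$, which needs $\Omega(\sqrt n)$ queries~\cite{BBC01}.

Approximate degree is at most twice the quantum query complexity~\cite{BBC01}. The matching lower bound follows from the restriction above, since $\OR_r\circ\AND_k$ has approximate degree $\Omega(\sqrt{rk})$~\cite{BT13,She13}.
\end{proof}

\section{Minimal Rotation}

We now turn to Theorem~\ref{thm:rotation}.
\rotation*

Let $x=sss\cdots$ be the infinite repetition of the input $s$, and let $x_c$ be the suffix of $x$ starting at $c$. A query to $x$ is a query to $s$. By reversing the text and the pattern, Theorem~\ref{thm:matching} finds last occurrences as well as first ones.

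\subsection{Testing a proposed shift}

The following exclusion rule is well known, and versions of it drive the algorithms of~\cite{WY24,AJ22}.

\begin{lemma}\label{lem:two}
Let $c_1<\cdots<c_r$ be all the occurrences in $x$ of a string $y$ within some window, and suppose $c_r-c_1\le|y|/2$. Then the sequence $x_{c_1},\ldots,x_{c_r}$ is lexicographically monotone. In particular, for every $\ell$, the least of the strings $x[c_i,c_i+\ell)$ is attained at $c_1$ or at $c_r$.
\end{lemma}
\begin{proof}
Assume $r\ge2$, and let $p$ be the least period of $y$. Each gap $c_{i+1}-c_i$ is a period of $y$, so it lies between $p$ and $|y|/2$. The two occurrences therefore share at least $p$ positions, and their union has period $p$. Hence $y$ also occurs at $c_i+p$, and the gap equals $p$. It follows that $x_{c_i}=y[0,p)\,x_{c_{i+1}}$ for all $i<r$. Removing this common prefix shows that $x_{c_i}$ compares to $x_{c_{i+1}}$ in the same way as $x_{c_{i+1}}$ compares to $x_{c_{i+2}}$.
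\end{proof}

\begin{lemma}\label{lem:beat}
Let $\ell\ge2$ be a power of two, let $a$ be a shift, and let $I$ be a window of at most $\ell$ shifts. With $O(\sqrt{\ell\log\ell})$ queries one can decide whether some $c\in I$ satisfies $x[c,c+\ell)<x[a,a+\ell)$.
\end{lemma}
\begin{proof}
We take the OR of $O(\log\ell)$ tests. The first test asks whether $x[c]<x[a]$ for some $c\in I$. There is one further test for each power of two $k$ with $1\le k<\ell$. It cuts $I$ into $O(\ell/k)$ windows of at most $\lceil k/2\rceil$ shifts, and in each window it finds the first and last occurrences of $x[a,a+k)$. It accepts if one of these occurrences $c$ has $x[c,c+2k)<x[a,a+2k)$.

Since $2k\le\ell$, an accepting test proves that the answer is yes. Conversely, suppose $x[c,c+\ell)<x[a,a+\ell)$ for some $c\in I$. If the two strings differ in their first symbol, the first test accepts. Otherwise their longest common prefix has length in $[k,2k)$ for some power of two $k<\ell$. Then $c$ is an occurrence of $x[a,a+k)$ with $x[c,c+2k)<x[a,a+2k)$. By Lemma~\ref{lem:two}, the same holds for the first or the last occurrence in its window.

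One window costs $O(\sqrt k)$ by Lemma~\ref{lem:main}. By Lemma~\ref{lem:comp}, one test costs $O(\sqrt\ell)$, and the OR of all tests costs $O(\sqrt{\ell\log\ell})$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Let $K$ be a large constant power of two. For $\ell$ a power of $K$, consider the following task: given a window $I$ of at most $\ell$ shifts, find the first $c\in I$ that minimizes $x[c,c+2\ell)$. Let $T(\ell)$ be its worst-case quantum query complexity, so that $T(1)=0$. For $\ell\ge K$, put $k=\ell/K$ and cut $I$ into at most $K$ windows of at most $k$ shifts. We first describe the algorithm assuming that its subroutines do not err.

\paragraph{The least short prefix.}
Following Chan~\cite{Cha99}, visit the windows in random order. Maintain a shift $a$ that minimizes $x[a,a+2k)$ over the windows seen so far. Solve the first window recursively. For each later window, use Lemma~\ref{lem:beat} to ask whether it contains a strictly better shift, and recurse only if it does. The $i$th window triggers a recursive call with probability at most $1/i$, so the expected number of calls is at most $1+\ln K$. We abort if more than $10(1+\ln K)$ calls are needed, which happens with probability at most $1/10$.

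\paragraph{Extending the prefix.}
Every shift in $I$ that minimizes $x[c,c+2\ell)$ is an occurrence of $x[a,a+2k)$. Find the first and last such occurrences in each of the windows. By Lemma~\ref{lem:two}, one of these at most $2K$ candidates is a minimizer. We identify one, say $c$, with $O(K)$ comparisons of length $2\ell$. Finally, we output the first occurrence of $x[c,c+2\ell)$ in $I$.

\paragraph{Cost.}
There are $O(K)$ subroutine calls, each of which computes a function. Repeating each of them $O(\log K)$ times brings the total error below $1/3$. Thus, for an absolute constant $C$,
\[
T(\ell)\le C\log^2K\cdot T(\ell/K)+CK\log K\cdot\sqrt{\ell\log\ell}.
\]
Choose $K$ so that $C\log^2K\le\sqrt K/2$. The recurrence then unrolls into a geometric series, and $T(\ell)=O(\sqrt{\ell\log\ell})$.

Take $I=\{0,\ldots,n-1\}$, and let $\ell$ be the least power of $K$ that is at least $n$. The strings $x[c,c+2\ell)$ are ordered exactly as the rotations of $s$, so we obtain the minimal rotation.

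For suffixes, append to $s$ a new symbol smaller than all others. The rotations starting at $0,\ldots,n-1$ are now ordered as the nonempty suffixes of the original string. Minimizing over this window gives the least suffix. Doing the same with the order of the enlarged alphabet reversed gives the greatest.
\end{proof}

\subsection{A better algorithm?}

We have not determined the complexity of minimal rotation exactly: a factor of $\sqrt{\log n}$ separates Theorem~\ref{thm:rotation} from the lower bound of~\cite{WY24}. This factor comes only from the OR over scales in Lemma~\ref{lem:beat}. An $O(\sqrt\ell)$ bound for that lemma would give $O(\sqrt n)$ through the same recurrence. Sieves do not apply directly, because a shift can beat $a$ after agreeing with it on a prefix of any length, so each scale needs its own full comparison. We leave this question open.

\end{document}
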